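\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=2.6cm]{geometry}
\usepackage{hyperref}
\swapnumbers
\newtheorem{theorem}{Theorem}[subsection]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem*{thmA}{Theorem A}
\newtheorem*{corB}{Corollary B}
\newtheorem*{thmC}{Theorem C}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\Perf}{Perf}
\DeclareMathOperator{\Supp}{Supp}
\DeclareMathOperator{\rad}{rad}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\im}{im}
\newcommand{\sHom}{\underline{\Hom}}
\newcommand{\HHom}{\mathcal{H}om}
\newcommand{\EExt}{\mathcal{E}xt}
\newcommand{\TTor}{\mathcal{T}or}
\newcommand{\ka}{\mathcal A}
\newcommand{\kb}{\mathcal B}
\newcommand{\kc}{\mathcal C}
\newcommand{\ke}{\mathcal E}
\newcommand{\kf}{\mathcal F}
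\newcommand{\kj}{\mathcal J}
\newcommand{\kn}{\mathcal N}
\newcommand{\ko}{\mathcal O}
\newcommand{\kt}{\mathcal T}
\newcommand{\Z}{\mathbb Z}
\newcommand{\D}{\mathbb D}
\newcommand{\PP}{\mathbb P}
\newcommand{\m}{\mathfrak m}
\newcommand{\g}{\mathfrak g}
\newcommand{\wt}{\widetilde}
\newcommand{\lra}{\longrightarrow}
\newcommand{\ot}{\otimes}
\begin{document}

\title{Non-existence of phantom categories on reduced curves}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that the bounded derived category of a reduced proper curve over an
algebraically closed field contains no phantom category, whatever the
singularities of the curve. This answers a question of Robotis for all reduced
curves. More precisely, the Grothendieck group of every non zero left or right
admissible subcategory maps onto $\Z$. It follows that on a connected reduced
curve with $n$ irreducible components, a chain of admissible subcategories has
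length at most $n+1$. The proof attaches a finite dimensional graded algebra to
a hypothetical phantom, and computes its syzygies at the singular points of the
curve. We also treat the Gorenstein curves, reduced or not, whose dualizing
sheaf is nef.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

A {\em phantom} on a projective scheme $X$ is a non zero admissible subcategory
of $D^b(X)=D^b(\operatorname{coh}X)$ whose Grothendieck group vanishes. The
first examples were found by S.~Gorchinskiy and D.~Orlov \cite{GO} and by
C.~B\"ohning, H.-C.~Graf von Bothmer, L.~Katzarkov and P.~Sosna \cite{BBKS}.
They occur already in dimension 2, and even on rational surfaces \cite{Kr}.
In \cite{Ro}, Question A.10, A.-A.~Robotis asks whether a proper curve can carry
a phantom.

Phantoms were known not to exist
\begin{enumerate}
\item[--] on smooth curves (cf. \cite{Ok}), and on smooth orbifold curves
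(\cite{Ro}, \cite{El}). Here the category of coherent sheaves is hereditary.
\item[--] on integral curves of positive arithmetic genus \cite{Sp}, and on
Cohen-Macaulay curves whose canonical system has finite base locus
(cf. \cite{Sp}, \cite{KS2}). Here there is no semiorthogonal decomposition at
all, by the method of K.~Kawatani and S.~Okawa \cite{KO}.
\end{enumerate}
Neither reason applies to a general singular curve. For example a tree of
projective lines has infinite homological dimension, and has many semiorthogonal
decompositions (cf. \cite{Bu}, \cite{KPS}, \cite{KS1}).

\medskip

{\bf Notations:} The ground field $k$ is algebraically closed, of any
characteristic. A {\em curve} is a connected proper $k$-scheme of pure dimension
1; it is projective. We write $\Ext^i$ for global Ext groups, $\EExt^i$ for the
sheaves of local Ext, and $\Ext^*$, $\EExt^*$ for their direct sums over $i$.
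The category of perfect complexes on $X$ is $\Perf(X)$.

\subsection{Reduced curves}

Let $X$ be a reduced curve with irreducible components $C_1,\ldots,C_n$. For
$E\in D^b(X)$, let $r_i(E)$ be the alternating sum of the ranks of the
cohomology sheaves of $E$ at the generic point of $C_i$. The {\em numerical
class} of $E$ is
\[\nu(E)=\big(r_1(E),\ldots,r_n(E),\chi(X,E)\big)\in\Z^{n+1}.\]
In \ref{final} we prove

\begin{thmA}
Let $X$ be a reduced curve, and $\kb$ a non zero left or right admissible
subcategory of $D^b(X)$. Then $\kb$ contains an object $E$ such that
$\nu(E)\neq0$. In particular $K_0(\kb)$ is not a torsion group, and there is no
phantom on $X$.
\end{thmA}

\begin{corB}
Let $0=\ka_0\subsetneq\ka_1\subsetneq\cdots\subsetneq\ka_m=D^b(X)$ be admissible
subcategories. Then $m\leq n+1$.
\end{corB}

The bound is reached on nodal trees of projective lines, by contracting tails
one at a time (cf. \cite{KS1}).

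\subsection{The algebra of a phantom}

The proof does not classify semiorthogonal decompositions. Suppose that $\kb$
contradicts Theorem A. We first reduce to the case where $\kb$ consists of
perfect complexes, and the singular points of $X$ in its support are nodes. We
choose a smooth point on each component, and project the sum of the
corresponding skyscraper sheaves to an object $G$ of $\kb$. Such projections are
a basic tool in \cite{KO} and in the work of D.~Pirozhkov \cite{Pi1},
\cite{Pi2}. Let
\[\Gamma=\Ext^*(G,G),\qquad \ke=\EExt^*(G,G).\]
The main point is that $\ke$ is flat over $\Gamma$ and $R\Gamma(X,\ke)=\Gamma$.
So the syzygies of $\Gamma$-modules can be computed at the nodes, where $G$ has
a simple normal form. One finds that they fall into finitely many cycles, as for
gentle algebras (cf. \cite{Ka}). Numerical triviality of $\kb$ implies that
there are at least as many cycles as simple modules, and that no cycle has
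length 1. This is impossible for a finite dimensional algebra.

\subsection{Non reduced curves}

For non reduced curves we have only a partial answer. In \ref{gor} we prove

\begin{thmC}
Let $X$ be a Gorenstein curve, not necessarily reduced, such that $\omega_X$ has
non negative degree on every irreducible component of $X_{red}$. Then $D^b(X)$
has no non trivial semiorthogonal decomposition. In particular there is no
phantom on $X$.
\end{thmC}

Nothing is assumed about the sections of $\omega_X$. The theorem applies for
instance to all irreducible Gorenstein curves with $\chi(\ko_X)\leq0$. It is an
analogue of Pirozhkov's theorem \cite{Pi2} that a one dimensional support of an
admissible subcategory of a smooth projective variety contains a curve of
negative canonical degree.

\subsection{Questions}

Can a non reduced curve carry a phantom? Outside the case of Theorem C this is
not decided here. The proof of Theorem A uses the fact that the generic stalks
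of $\ke$ are semisimple, which can fail on a multiple component.

\subsection{Plan of the following chapters}

Chapter 2 collects general facts on semiorthogonal decompositions on curves.
Chapter 3 contains the local computations at a node, and chapter 4 the result on
finite dimensional algebras. These are combined in chapter 5 to treat
subcategories with nodal support. Chapter 6 reduces Theorem A to this case.
Chapter 7 contains the proof of Theorem C.

\section{Preliminaries}

\subsection{Definitions and notations}\label{defs}

A {\em semiorthogonal decomposition} $\kc=\langle\ka,\kb\rangle$ of a
triangulated category is a pair of strictly full triangulated subcategories such
that $\Hom(b,a)=0$ for $b\in\kb$, $a\in\ka$, and such that every object $E$ fits
in a triangle
\[\beta(E)\lra E\lra\alpha(E),\qquad\beta(E)\in\kb,\quad\alpha(E)\in\ka .\]
Then $\beta$ is right adjoint to the inclusion of $\kb$, and $\kb={}^\perp\ka$,
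$\ka=\kb^\perp$. In particular $\ka$ and $\kb$ are closed under direct summands.
The subcategories which occur as $\kb$ (resp. $\ka$) are called {\em right}
(resp. {\em left}) {\em admissible}, and {\em admissible} means both. A strictly
full triangulated subcategory is right admissible if and only if its inclusion
has a right adjoint.

Let $X$ be a Cohen-Macaulay curve, for example a reduced one. The functor
$\D=R\HHom(-,\omega_X)$ is an anti-equivalence of $D^b(X)$, and exchanges left
and right admissible subcategories. If $E$ is perfect and $F\in D^b(X)$, we have
Serre duality
\[\Hom(F,E\ot\omega_X[1])\simeq\Hom(E,F)^* ,\]
and we put
\[\chi(E,F)=\sum_i(-1)^i\dim\Ext^i(E,F)=\sum_i(-1)^i\chi(X,\EExt^i(E,F)).\]
A coherent sheaf, or a module over a local ring, is {\em torsion free} if it has
no non zero subobject of finite length.

Modules over a $\Z$-graded algebra are graded, finitely generated left modules,
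unless otherwise stated. We write $M(j)$ for the shifts of $M$, and $\Omega M$
for the kernel of a projective cover of $M$. The groups $\Hom$ and $\Ext$
between such modules are graded, and a {\em morphism} is a homomorphism of
degree 0. The quotient of $\Hom(M,N)$ by the homomorphisms which factor through
a projective module is $\sHom(M,N)$.

\subsection{Numerical classes}

\begin{lemma}\label{num}
Let $X$ be a reduced curve. Then $\nu:K_0(D^b(X))\to\Z^{n+1}$ is surjective, and
every homomorphism $K_0(D^b(X))\to\Z$ factors through $\nu$.
\end{lemma}

\begin{proof}
Surjectivity is seen on the sheaves $\ko_{C_i}$ and on a point. The kernel of
$\nu$ consists of the classes of 0-cycles of degree 0. As $X$ is connected, it
is generated by differences of two points lying on a same component. Hence it is
a quotient of the product of the Jacobians of the normalizations of the $C_i$,
and is divisible.
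\end{proof}

\subsection{Acyclic sheaves}

A coherent sheaf $\kf$ on a curve is {\em acyclic} if $H^0(\kf)=H^1(\kf)=0$.

\begin{lemma}\label{acy}
Let $X$ be a curve.

1 - Acyclic sheaves are torsion free. The kernel, image and cokernel of a
morphism of acyclic sheaves are acyclic.

2 - Let $a,b\in D^b(X)$. Then $\Ext^*(b,a)=0$ if and only if all the sheaves
$\EExt^i(b,a)$ are acyclic.

3 - Suppose that $X$ is reduced, $\Ext^*(b,a)=0$ and $\Supp a=X$. Then $\Supp b$
is a union of irreducible components of $X$, and the cohomology sheaves of $b$
are locally free on the smooth locus of $X$.
\end{lemma}

\begin{proof}
A non zero sheaf of finite length has sections. The image of a morphism of
acyclic sheaves has no $H^0$, being a subsheaf of the target, and no $H^1$,
being a quotient of the source. This gives 1. Assertion 2 follows from the exact
sequences
\begin{equation}\label{locglob}
0\lra H^1(\EExt^{i-1}(b,a))\lra\Ext^i(b,a)\lra H^0(\EExt^i(b,a))\lra0 .
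\end{equation}
In 3, the complex $R\HHom(b,a)=\D(b\ot^L\D a)$ has the same support as $b$, by
Nakayama's lemma. Its cohomology is torsion free, so this support has no
isolated point. At a smooth point $p$, the complex $b_p$ is the direct sum of
its shifted cohomology modules. A non zero summand of finite length would give a
non zero summand of finite length of $\EExt^*(b,a)_p$.
\end{proof}

\subsection{Left projections}

We use the following representability theorem (\cite{Ba}; see also \cite{KS2}):
{\em if $X$ is a projective $k$-scheme, and $h$ is a $k$-linear covariant
homological functor from $D^b(X)$ to vector spaces such that
$\bigoplus_ih(E[i])$ is finite dimensional for all $E$, then
$h\simeq\Hom(P,-)$ for some perfect complex $P$.}

\begin{lemma}\label{left}
Let $X$ be a curve, $D^b(X)=\langle\ka,\kb\rangle$, and $F\in\Perf(X)$. Then
there is a triangle of perfect complexes $F_1\to F\to F_2$ such that $F_2\in\kb$
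and $\Ext^*(F_1,b)=0$ for all $b\in\kb$.
\end{lemma}

\begin{proof}
Let $F_2$ be a perfect complex representing $E\mapsto\Hom(F,\beta(E))$. This
functor vanishes on $\ka$, so $F_2\in\kb$. On $\kb$ we have
$\Hom(F_2,-)\simeq\Hom(F,-)$. By Yoneda's lemma this isomorphism is induced by a
morphism $F\to F_2$, which we complete to a triangle.
\end{proof}

\section{Perfect complexes at a node}

In this chapter $R=k[[x,y]]/(xy)$, and $K$ is the complex
$R\xrightarrow{\,x\,}R$, in degrees $-1$ and $0$.

\subsection{Normal form}

\begin{proposition}\label{normal}
Let $G$ be a perfect complex over $R$ such that $\Ext_R^*(G,G)$ is torsion free.
Then, after exchanging $x$ and $y$ if necessary, $G$ is a direct sum of shifts
of $R$ and $K$.
\end{proposition}

\begin{proof}
Represent $G$ by a minimal complex $(V\ot R,d)$, where $V$ is a finite
dimensional graded vector space. Write $d=d_1+d_2$, the entries of $d_1$ being
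in $xk[[x]]$ and those of $d_2$ in $yk[[y]]$. Then $d_1^2=d_2^2=0$. Let
$\g=\End(V)$, with the graded commutator. Let $\delta_1,\delta_2\in\g$ be the
coefficients of $x$ in $d_1$ and of $y$ in $d_2$. The module $\Ext^*(G,G)$ is
the cohomology of $(\g\ot R,[d,-])$.

Let $z\in\g\ot xk[[x]]$ be of the form $[d_1,w]$, with $w\in\g\ot k((x))$. It is
a cycle, and its class is killed by $y$ and by a power of $x$. So $z=[d,h]$ for
some $h\in\g\ot R$, that is,
\begin{equation}\label{homot}
z=[d_1,h],\qquad[d_2,h]=0 .
\end{equation}

The complex $(V\ot k[[x]],d_1)$ is a direct sum of shifts of $k[[x]]$ and of
complexes $x^m:k[[x]]\to k[[x]]$, $m\geq1$. Given a summand of the second kind,
take for $z$ the map of degree 1 which is multiplication by $x$ on this summand
and 0 on the others. The corresponding entry of $[d_1,h]$ is divisible by $x^m$,
so $m=1$. The same holds for $d_2$. Hence $\delta_i=0$ implies $d_i=0$, and it
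suffices to show that $\delta_1=0$ or $\delta_2=0$.

Let $g\in\g$. Apply (\ref{homot}) to $z=[d_1,g]$, and let $h_0$ be the constant
term of $h$. We get $[\delta_1,g-h_0]=0$ and $[\delta_2,h_0]=0$. Thus
$\g=\ker(\ad\delta_1)+\ker(\ad\delta_2)$. The supertrace form on $\g$ is non
degenerate, and $\im(\ad\delta_i)$ is orthogonal to $\ker(\ad\delta_i)$. So
\[\im(\ad\delta_1)\cap\im(\ad\delta_2)=0 .\]
We use this three times. First, $[\delta_1,\delta_2]=0$. Next, let $t\in\g$ be
multiplication by $i$ on $V^i$, so that $[t,\delta_j]=\delta_j$. Then
\[[\delta_1,t\delta_2]=-\delta_1\delta_2,\qquad
[\delta_2,t\delta_1]=-\delta_2\delta_1=\delta_1\delta_2 ,\]
whence $\delta_1\delta_2=\delta_2\delta_1=0$. Finally, for homogeneous $g$,
\[\delta_1g\delta_2=[\delta_1,g\delta_2]=\pm[\delta_2,\delta_1g] ,\]
whence $\delta_1\g\,\delta_2=0$. Therefore $\delta_1=0$ or $\delta_2=0$.
\end{proof}

\subsection{The local algebra}\label{localalg}

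Let $G\neq0$ be as in Proposition \ref{normal}, and $G_0$ the direct sum of
those of $K$, $R$ which occur in $G$. The graded algebra $\Ext^*(G,G)$ is graded
Morita equivalent to $\Lambda=\Ext^*(G_0,G_0)$. We shall see that $\Lambda$ is a
nodal order in the sense of \cite{BD}. The modules over such orders are well
understood; we prove what we need.

Suppose first that $G_0=K\oplus R$. Give the numbers $1,2,3$ to the free modules
$K^{-1},R,K^0$. Reducing an element $h\in\Lambda$ modulo $x$ gives a matrix
$(h_{ab})_{1\leq a,b\leq3}$ over $k[[y]]$, where $h_{ab}$ is the component from
the module $b$ to the module $a$. Inverting $x$ gives an element $h_{44}$ of
$k[[x]]$. The non zero Ext groups are
\begin{gather*}
\Ext^0(R,R)=R,\qquad\Ext^0(K,K)=\{(u,v)\in k[[y]]^2\ ;\ u(0)=v(0)\},\\
\Ext^1(K,R)\simeq\Ext^0(R,K)\simeq\Ext^1(K,K)\simeq k[[y]],\\
\Ext^{-1}(R,K)\simeq\Ext^0(K,R)\simeq\Ext^{-1}(K,K)\simeq yk[[y]].
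\end{gather*}
Hence $\Lambda$ is the subring of the hereditary order
\[H=\begin{pmatrix}k[[y]]&yk[[y]]&yk[[y]]\\ k[[y]]&k[[y]]&yk[[y]]\\
k[[y]]&k[[y]]&k[[y]]\end{pmatrix}\times k[[x]]\]
defined by $h_{11}(0)=h_{33}(0)$ and $h_{22}(0)=h_{44}(0)$. If $G_0=K$ (resp.
$G_0=R$) the same description holds, keeping only the indices $1,3$ (resp.
$2,4$). In all cases $\rad\Lambda=\rad H$.

Let $e_a\in H$ be the diagonal idempotents, and put $\bar1=3$, $\bar3=1$,
$\bar2=4$, $\bar4=2$. Let
\[L_a=He_a,\qquad P_a=\Lambda(e_a+e_{\bar a}).\]
The $P_a$ are the indecomposable projective $\Lambda$-modules, up to shift, and
we have exact sequences
\[0\lra\rad L_{\bar a}\lra P_a\lra L_a\lra0 .\]
Looking at the columns of $H$ we see that $\Omega L_a=\rad L_{\bar a}$ is a
shift of $L_{\sigma(a)}$, where $\sigma$ is the permutation
\[(1)(2\ 4\ 3)\ \text{ if }G_0=K\oplus R,\qquad(1)(3)\ \text{ if }G_0=K,\qquad
(2\ 4)\ \text{ if }G_0=R .\]

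\begin{proposition}\label{order}
1 - The kernel of a surjection from a projective $\Lambda$-module to a torsion
free one is the direct sum of a projective module and of shifts of the $L_a$.

2 - We have $\Ext^j_\Lambda(L_a,\Lambda)=0$ for $j\geq1$.

3 - We have $\sHom(L_a,L_a)=k\cdot\mathrm{id}$, of dimension 1, and
$\sHom(L_a,L_b)=0$ if $a\neq b$.

4 - If $\sigma(a)=a$, then $P_a=\Ext^*(K,G_0)$ and $\Omega L_a\simeq L_a(\pm1)$.
\end{proposition}

\begin{proof}
Let $Q$ be the total ring of fractions of $R$, so $\Lambda\ot_RQ=H\ot_RQ$.

In 1 we may assume that the surjection $P\to N$ is a projective cover. Its
kernel $N'$ lies in $\rad P$. Since $N$ is torsion free,
$N'=\rad P\cap(N'\ot_RQ)$. This is an intersection of $H$-modules, so $N'$ is a
torsion free $H$-module. As $H$ is hereditary, $N'$ is a sum of shifts of the
$L_a$.

Let $N$ be a torsion free $\Lambda$-module. Evaluation at $e_a$ identifies
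$\Hom(L_a,N)$ with $N\cap e_aN\subset N\ot_RQ$. This is $e_a\rad N$ if $N$ is
projective, and $e_aL_b$ if $N=L_b$. A homomorphism to $L_b$ factors through a
projective module if and only if it lifts to $P_b$. So
$\sHom(L_a,L_b)=e_aL_b/e_a\rad L_b$, which gives 3.

Let $c=\sigma(a)$, and let $\gamma\in e_cHe_{\bar a}$ be the generator of
$\rad L_{\bar a}$. Looking at the rows of $H$ we see that
$\gamma\Lambda=\gamma H=e_c\rad H$. So the image of
$\Hom(P_a,N)\to\Hom(\Omega L_a,N)=N\cap e_cN$ is $\gamma N=e_c\rad N$. For
$N=\Lambda$ this map is therefore surjective, and $\Ext^1(L_a,\Lambda)=0$. As
$\Omega$ permutes the $L_a$ up to shift, 2 follows.

If $\sigma(a)=a$ then $a$ is 1 or 3, and $\gamma$ is a map between $K^{-1}$ and
$K^0$, of degree $\pm1$. This gives 4.
\end{proof}

\section{Syzygies over finite dimensional algebras}

In this chapter $\Gamma$ is a non zero finite dimensional $\Z$-graded
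$k$-algebra.

\subsection{Cycles of syzygies and simple modules}

We call {\em syzygy} any submodule of a projective $\Gamma$-module. Let $\Sigma$
be the set of indecomposable non projective syzygies, up to isomorphism and
shift.

\begin{proposition}\label{alg}
Suppose that
\begin{enumerate}
\item[(i)] $\Ext^1_\Gamma(M,\Gamma)=0$ for every syzygy $M$.
\item[(ii)] A morphism from an indecomposable syzygy to a syzygy either factors
through a projective module or is a split injection.
\item[(iii)] The set $\Sigma$ is finite, and $\Omega$ induces a permutation of
$\Sigma$ without fixed point.
\end{enumerate}
Then there are idempotents $e,e'\in\Gamma^0$ such that
$\sum_i(-1)^i\dim e'\Gamma^ie\neq0$.
\end{proposition}

\begin{proof}
Let $r\geq1$ be the number of simple modules up to isomorphism and shift, and
$c$ the number of cycles of $\Omega$ on $\Sigma$. Suppose that all the sums in
the statement vanish. We show that $r\leq c$, and then that $r\geq c+1$.

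\medskip

\textsc{Step 1.} Let $A$ be the Grothendieck group of $\Gamma$-modules, divided
by the relations $[M(1)]=-[M]$. It is free of rank $r$, with coordinates
$M\mapsto\sum_i(-1)^i\dim e'M^i$ for suitable primitive idempotents
$e'\in\Gamma^0$. By assumption projective modules have class 0. So
$[\Omega M]=-[M]$ for every $M$. Taking $M$ simple, we see that the elements of
$\Sigma$ generate $A$. Two elements of a same cycle have the same class up to
sign. Hence $r\leq c$, and in particular $\Sigma$ is not empty.

\medskip

\textsc{Step 2.} For each $N\in\Sigma$ choose a simple quotient of $N$, and let
$s(N)$ be its class up to isomorphism and shift. We claim that
\begin{equation}\label{ineq}
N'\neq N,\quad s(N')=s(N)\quad\Longrightarrow\quad\dim\Omega N'<\dim N .
\end{equation}
Let $N\to S$ be the chosen quotient, and $P_N\to N$, $P\to S$ projective covers.
Lift $N\to S$ to $\pi:P_N\to P$. This morphism is surjective, and restricts to
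$\pi':\Omega N\to\rad P$.

Suppose that $\pi'$ factors through a projective module. By (i) it extends to a
morphism $P_N\to\rad P$. Subtracting this from $\pi$ we obtain a lift $N\to P$
of $N\to S$. It is surjective, which is impossible since $N$ is indecomposable
and not projective.

By (iii) $\Omega N$ is indecomposable, so by (ii) we can write
$\rad P=\pi'(\Omega N)\oplus W$, with $\pi'$ injective. As $N$ maps onto
$P/\pi'(\Omega N)$, we have $\dim N\geq1+\dim W$. The same argument shows that a
shift of $\Omega N'$ is a direct summand of $\rad P$. Since
$\Omega N'\neq\Omega N$ in $\Sigma$, it is a summand of $W$ by the Krull-Schmidt
theorem. This proves (\ref{ineq}).

\medskip

\textsc{Step 3.} We show by induction on $m\geq1$ that if $T\subset\Sigma$ is a
union of $m$ cycles, then $s(T)$ has at least $m+1$ elements. Let $N\in T$ be of
minimal dimension. By (\ref{ineq}) no other element of $T$ has image $s(N)$. If
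$m=1$ we are done, because $T$ has at least two elements. If $m>1$ we apply the
induction hypothesis to the complement in $T$ of the cycle of $N$.

For $T=\Sigma$ we get $r\geq c+1$, a contradiction.
\end{proof}

\section{Subcategories with nodal support}

In this chapter $X$ is a reduced curve.

\subsection{Statement}

\begin{theorem}\label{nodal}
Let $\Perf(X)=\langle\ka,\kb\rangle$ be a semiorthogonal decomposition. Suppose
that
\begin{enumerate}
\item[(a)] Every singular point of $X$ lying in the support of an object of
$\kb$ is a node whose branches belong to two different irreducible components.
\item[(b)] We have $\chi(b,E)=0$ for all $b\in\kb$ and $E\in D^b(X)$.
\end{enumerate}
Then $\kb=0$.
\end{theorem}

The proof occupies the rest of the chapter. We suppose that $\kb\neq0$.

\subsection{The algebras $\Gamma$ and $\ke$}

By (b), applied to skyscraper sheaves, the objects of $\kb$ have rank 0. So
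$\alpha(\ko_X)$ has rank 1, and its support is $X$. Hence Lemma \ref{acy}, 3,
applies to every object of $\kb$.

Choose on each component $C_i$ a point $x_i$ at which $X$ is smooth, and let
$F=\bigoplus_i\ko_{x_i}$. We have a triangle
\[G'\lra G\lra F,\qquad G=\beta(F)\in\kb,\quad G'=\alpha(F)[-1]\in\ka .\]
A non zero object $b$ of $\kb$ has some $x_i$ in its support, so
$\Ext^*(b,G)=\Ext^*(b,F)\neq0$. Thus $G\neq0$. Put
\[\Gamma=\Ext^*(G,G),\quad\ke=\EExt^*(G,G),\quad\kj=\EExt^*(G,G'),\quad
\kt=\EExt^*(G,F).\]
Then $\Gamma$ is a non zero finite dimensional graded algebra, and $\ke$ is a
coherent sheaf of graded $\ko_X$-algebras. The sheaves $\ke$, $\kj$, $\kt$ are
right $\Gamma$-modules. By Lemma \ref{acy}, $\kj$ is acyclic. As $\kt$ has
finite length, the connecting morphism $\kt\to\kj$ vanishes, and we have an
exact sequence
\begin{equation}\label{JET}
0\lra\kj\lra\ke\lra\kt\lra0 .
\end{equation}
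Since $\Ext^*(G,G')=0$, the natural map
\begin{equation}\label{free}
\Gamma\lra\Ext^*(G,F)=\bigoplus_i\kt_{x_i}
\end{equation}
is an isomorphism. So each $\kt_{x_i}$ is a projective right $\Gamma$-module.

Near a smooth point, $G\simeq U\ot\ko_X$ for a graded vector space $U$, and
$\ke\simeq\End(U)\ot\ko_X$. Let $S$ be the set of singular points of $X$ in
$\Supp G$. At $p\in S$ we have $\ke_p=\kj_p$, which is torsion free. So by (a)
chapter 3 applies to the completion of $G$ at $p$. We identify modules over the
completion $\widehat\ke_p$ with modules over the corresponding algebra
$\Lambda_p$ of \ref{localalg}.

\subsection{Flatness}

For a $\Gamma$-module $M$ put $\wt M=\ke\ot_\Gamma M$. For $p\in S$, let $M_p$
be the $\Lambda_p$-module given by the completion of $\wt M$ at $p$.

\begin{proposition}\label{flat}
1 - The functor $M\mapsto\wt M$ is exact.

2 - The sheaf $\wt M$ is torsion free, and it is locally projective over $\ke$
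outside $S$.

3 - We have $H^0(\wt M)=M$ and $H^1(\wt M)=0$.

4 - For $j\geq2$ the natural map
\[\Ext^j_\Gamma(M,N)\lra\bigoplus_{p\in S}\Ext^j_{\Lambda_p}(M_p,N_p)\]
is an isomorphism.
\end{proposition}

\begin{proof}
Let $P_\bullet$ be a resolution of $M$ by free modules of finite rank. Since
$\kt$ is flat over $\Gamma$, (\ref{JET}) gives
$\TTor_j^\Gamma(\ke,M)\simeq\TTor_j^\Gamma(\kj,M)$ for $j\geq1$, and an exact
sequence
\begin{equation}\label{JM}
0\lra\kj\ot_\Gamma M\lra\wt M\lra\kt\ot_\Gamma M\lra0 .
\end{equation}
The terms of $\kj\ot_\Gamma P_\bullet$ are acyclic. By Lemma \ref{acy} so are
its homology sheaves $\TTor_j^\Gamma(\kj,M)$, $j\geq0$. In particular they are
torsion free.

Write $G\simeq U\ot\ko_X$ near $x_i$. Then $\kt_{x_i}=U^*$, and the fibre of
$\ke$ at $x_i$ is $U\ot U^*$. As a right $\Gamma$-module this fibre is a sum of
shifts of $\kt_{x_i}$, so it is projective. Thus the stalk of
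$\ke\ot_\Gamma P_\bullet$ at $x_i$ is a complex of free modules of finite rank
over a discrete valuation ring, whose reduction has no homology in positive
degrees. It follows that it has no homology in positive degrees, and that its
homology in degree 0 is free.

So for $j\geq1$ the sheaf $\TTor_j^\Gamma(\ke,M)$ is torsion free and vanishes
at a point of each component. Hence it is zero, which proves 1.

The sheaf $\wt M$ is free at the points $x_i$, and is equal to
$\kj\ot_\Gamma M$ elsewhere. So it is torsion free. A torsion free module over a
matrix algebra over a discrete valuation ring is projective, and $\ke$ vanishes
at the singular points which are not in $S$. This proves 2. Assertion 3 follows
from (\ref{JM}) and (\ref{free}).

By 1, $\wt P_\bullet$ is a resolution of $\wt M$. By 3, the terms of
$\HHom_\ke(\wt P_\bullet,\wt N)$ have no $H^1$, and the complex of their global
sections is $\Hom_\Gamma(P_\bullet,N)$. So we have exact sequences
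\[0\lra H^1(\EExt^{j-1}_\ke(\wt M,\wt N))\lra\Ext^j_\Gamma(M,N)\lra
H^0(\EExt^j_\ke(\wt M,\wt N))\lra0 .\]
By 2 the sheaves $\EExt^i_\ke(\wt M,\wt N)$, $i\geq1$, are supported on the
finite set $S$. This proves 4.
\end{proof}

\subsection{The syzygies of $\Gamma$}

\begin{proposition}\label{syz}
The algebra $\Gamma$ satisfies the conditions (i), (ii), (iii) of Proposition
\ref{alg}.
\end{proposition}

\begin{proof}
\textsc{Step 1.} {\em Comparison with the local algebras.}

Let $M$ be a syzygy, contained in a projective module $P$. By Proposition
\ref{flat}, $(P/M)_p$ is torsion free. So by Proposition \ref{order}, 1, $M_p$
is the direct sum of a projective module and of shifts of the $L_a$. For
$j\geq1$ we have
\[\Ext^j_\Gamma(M,\Gamma)=\Ext^{j+1}_\Gamma(P/M,\Gamma)
=\bigoplus_p\Ext^{j+1}_{\Lambda_p}((P/M)_p,\Gamma_p)
=\bigoplus_p\Ext^{j}_{\Lambda_p}(M_p,\Gamma_p).\]
This vanishes by Proposition \ref{order}, 2, since $\Gamma_p$ is projective.
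Hence (i) holds.

Let $N$ be a $\Gamma$-module, and $0\to N'\to P_1\to P_0\to N\to0$ an exact
sequence with $P_0$, $P_1$ projective. By the vanishing just proved, the
connecting maps give isomorphisms
\[\sHom(M,N)\simeq\Ext^2_\Gamma(M,N'),\qquad
\sHom(M_p,N_p)\simeq\Ext^2_{\Lambda_p}(M_p,N'_p).\]
They are compatible with the exact functors $M\mapsto M_p$. So by Proposition
\ref{flat}, 4, these functors induce an isomorphism
\begin{equation}\label{stable}
\sHom(M,N)\simeq\bigoplus_{p\in S}\sHom(M_p,N_p).
\end{equation}
By Proposition \ref{order}, 3, this means that the category of syzygies modulo
projectives embeds fully faithfully in a semisimple category, whose simple
objects are the $L_a(i)$ at the various points of $S$.

\medskip

\textsc{Step 2.} {\em The permutation $\Omega$.}

Let $M$ be an indecomposable non projective syzygy. Its ring of endomorphisms of
degree 0 is local, and those which factor through a projective module lie in the
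radical. So the image of $M$ in the semisimple category is simple. In other
words there is a unique $p\in S$ such that $M_p$ is not projective, and $M_p$ is
the sum of a projective module and of one $L_a(i)$.

Let $u$ be a morphism from $M$ to a syzygy which does not factor through a
projective module. By (\ref{stable}) there is a morphism $v$ such that $vu-1$
factors through a projective module. Then $vu$ is invertible, which proves (ii).

It follows that the pair $(p,a)$ determines $M$ up to isomorphism and shift, so
$\Sigma$ is finite. The module $\Omega M$ has no non zero projective summand.
Indeed, by (i) the projection on such a summand would extend to the projective
cover of $M$, whereas $\Omega M$ lies in the radical of this cover. The image of
$\Omega M$ in the semisimple category is a shift of $L_{\sigma(a)}$, at the
point $p$. So $\Omega M\in\Sigma$, with pair $(p,\sigma(a))$. Thus $\Omega$ is
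an injection of $\Sigma$ into itself, hence a permutation.

\medskip

\textsc{Step 3.} {\em There is no fixed point.}

Suppose that $\Omega M\simeq M(j)$, and let $(p,a)$ be the pair of $M$. Then
$\sigma(a)=a$, and $j=\pm1$ by Proposition \ref{order}, 4. Take coordinates
$x,y$ at $p$ as in Proposition \ref{normal}. Let $C$ be the component of $X$
containing the branch $y=0$. By (a) its completed local ring at $p$ is $k[[x]]$.
Consider the right $\ke$-module $\kn=\EExt^*(G,\ko_C)$. If $P\to M$ is a
projective cover, we have an exact sequence of graded coherent sheaves
\[0\lra\TTor_1^\Gamma(\kn,M)\lra\kn\ot_\Gamma M(j)\lra\kn\ot_\Gamma P\lra
\kn\ot_\Gamma M\lra0 .\]
For a graded coherent sheaf $\kf$ put $\chi_s(\kf)=\sum_i(-1)^i\chi(X,\kf^i)$.
An idempotent $e\in\Gamma^0=\End(G)$ defines a direct summand $eG\in\kb$, and by
(b)
\[\chi_s(\kn\ot_\Gamma\Gamma e)=\chi(eG,\ko_C)=0 .\]
So $\chi_s(\kn\ot_\Gamma P)=0$. Since $j$ is odd,
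$\chi_s(\kn\ot_\Gamma M(j))=-\chi_s(\kn\ot_\Gamma M)$. Hence
\begin{equation}\label{torzero}
\chi_s(\TTor_1^\Gamma(\kn,M))=0 .
\end{equation}
By flatness $\TTor_1^\Gamma(\kn,M)=\TTor_1^\ke(\kn,\wt M)$, and $\wt M$ is
locally projective outside $p$. So this sheaf is supported at $p$. Up to shift
its stalk is
\[\Tor_1^{\Lambda_p}\big(\Ext^*_R(G_0,k[[x]]),L_a\big).\]
We compute it with the resolution
\[\cdots\lra P_a(2j)\lra P_a(j)\lra P_a\lra L_a\lra0 .\]
By Proposition \ref{order}, 4,
\[\Ext^*_R(G_0,k[[x]])\ot_{\Lambda_p}P_a=\Ext^*_R(K,k[[x]]),\]
which has dimension 1. After tensoring, two consecutive terms lie in different
degrees, so the differentials vanish. Thus $\TTor_1^\Gamma(\kn,M)$ has length 1,
which contradicts (\ref{torzero}).
\end{proof}

\begin{proof}[Proof of Theorem \ref{nodal}]
For all idempotents $e,e'\in\Gamma^0$ we have, by (b),
\[\sum_i(-1)^i\dim e'\Gamma^ie=\chi(eG,e'G)=0 .\]
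This contradicts Propositions \ref{alg} and \ref{syz}.
\end{proof}

\section{Reduced curves}

In this chapter $X$ is a reduced curve, and $D^b(X)=\langle\ka,\kb\rangle$ is a
semiorthogonal decomposition such that $\nu$ vanishes on $\kb$. We shall prove
that $\kb=0$.

We have $\nu(\alpha(E))=\nu(E)$ for all $E$. So $\alpha(\ko_X)$ has support $X$,
and Lemma \ref{acy}, 3, applies to every object of $\kb$. Let $Z$ be the union
of the supports of these objects. It is a union of components of $X$.

\subsection{The components of the support}

The first half of the next proof is the argument of \cite{KO}. The second is the
classical description of the fixed components of the canonical system
(cf. \cite{Ca}).

\begin{proposition}\label{comp}
Let $C$ be a component of $Z$, and $X'$ the union of the other components of
$X$. Then $C\simeq\PP^1$, and the scheme $C\cap X'$ is reduced.
\end{proposition}

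\begin{proof}
Let $x\in C$ be a smooth point of $X$, and $F_1\to\ko_x\to F_2$ the triangle of
Lemma \ref{left}. For $b\in\kb$ we have $\Ext^*(F_2,b)=\Ext^*(\ko_x,b)$. Taking
$b$ with $x\in\Supp b$, we see that $F_2\neq0$. Taking then $b=F_2$, we see that
$x\in\Supp F_2$. So $C\subset\Supp F_2$.

The connecting morphism $\theta:F_2\to F_1[1]$ is an isomorphism outside $x$. If
$s\in H^0(\omega_X)$, then
\[\theta\ot s\in\Hom(F_2,F_1\ot\omega_X[1])=\Hom(F_1,F_2)^*=0 .\]
So $s$ vanishes at the generic point of $C$. As $\omega_X$ is torsion free, $s$
is a section of $\HHom(\ko_{X'},\omega_X)=\omega_{X'}$. By duality the
restriction $H^1(\ko_X)\to H^1(\ko_{X'})$ is therefore bijective. The exact
sequence
\[0\lra\ko_X\lra\ko_C\oplus\ko_{X'}\lra\ko_{C\cap X'}\lra0\]
now shows that $H^1(\ko_C)=0$, so that $C\simeq\PP^1$. It also shows that
$H^0(\ko_C)\oplus H^0(\ko_{X'})$ maps onto $H^0(\ko_{C\cap X'})$. Regular
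functions on $C$ and $X'$ are locally constant, so $C\cap X'$ is reduced.
\end{proof}

\subsection{The singular points of the support}

Let $p\in Z$ be a singular point of $X$, with local ring $(A,\m)$. Let
$C_1,\ldots,C_t$ be the components of $Z$ through $p$. For $1\leq i\leq t$, let
$\m_i\subset A$ be the ideal of the union of the components of $X$ other than
$C_i$. By Proposition \ref{comp}, $\m$ is the direct sum of $\m_i$ and of the
ideal of $C_i$. Hence
\[\m=\m_0\oplus\m_1\oplus\cdots\oplus\m_t ,\]
where $\m_0$ is the ideal of $Z$. The $C_i$ are smooth, so at least two
components of $X$ contain $p$, and at least two of these ideals are non zero.
The ring $A_0=A/(\m_1\oplus\cdots\oplus\m_t)\simeq k\oplus\m_0$ is reduced. If
$\m_0\neq0$, it is the local ring at $p$ of the union of the components not
contained in $Z$.

We use the following theorem of S.~Nasseh and R.~Takahashi \cite{NT}: {\em if
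the maximal ideal $\m$ of a noetherian local ring is a direct sum of two non
zero ideals, and $M$ is a finitely generated module of infinite projective
dimension, then $\m$ is a direct summand of a finite direct sum of syzygy
modules of $M$.}

\begin{proposition}\label{perf}
The objects of $\kb$ are perfect.
\end{proposition}

\begin{proof}
Suppose that $b\in\kb$ is not perfect at a point $p$. Then $p$ is as above. Let
$a=\alpha(\ko_{C_1})$. It has rank 1 on $C_1$ and rank 0 on the other
components. For $i\gg0$ the sheaf $\EExt^i(b,a)$ is supported on the singular
points of $X$. Being torsion free, it is zero.

Truncating a free resolution of $b_p$ we get an $A$-module $M$ of infinite
projective dimension such that $\Ext^i_A(M,a_p)=0$ for $i\gg0$. By the theorem
above the same vanishing holds with $\m$ in place of $M$, hence also with $k$.
Now $R\Hom_A(k,a_p)$ is, up to a shift, the $k$-dual of $k\ot^L_A(\D a)_p$. So
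$\D a$ is perfect at $p$, and has the same rank on all the components through
$p$. But $\D a$ and $a$ have the same ranks, a contradiction.
\end{proof}

\begin{proposition}\label{axes}
If $\m_0\neq0$ then $A_0$ is regular. So the singularity of $X$ at $p$ is that
of the union of the coordinate axes in an affine space, and its branches belong
to different components.
\end{proposition}

\begin{proof}
Let $b\in\kb$ have $p$ in its support. By Proposition \ref{perf}, $b$ and
$\alpha(\ko_X)$ are perfect. Let $(E,d)$ be a minimal complex of free
$A$-modules representing $R\HHom(b,\alpha(\ko_X))_p$. It is bounded and non
zero, and its cohomology is torsion free. Let $Q_0$ be the total ring of
fractions of $A_0$. Since $\Supp b\subset Z$, the complex $E\ot_AQ_0$ is exact.

Suppose that $A_0$ is not regular. It has depth 1, so there is
$s\in Q_0\setminus A_0$ such that $s\m_0\subset A_0$. As $\m_0$ is not
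invertible, $s\m_0\subset\m_0$. Let $d_0$ be the component of $d$ with entries
in $\m_0$, and $v$ a basis vector of the non zero term of $E$ of lowest degree.
Then $z=s\,d_0v$ is a cycle, lying in $\m_0E$. Its class vanishes at every
generic point of $\operatorname{Spec}A$: on the branches of $Z$ because $\m_0$
vanishes there, and on the others because $E$ is exact there. So $z=dv'$, for
some $v'\in E$ of the same degree as $v$.

In $E\ot_AQ_0$ we then have $d(sv-v')=0$. The first differential of this exact
complex is injective, so $sv=v'$. Thus $s\in A_0$, a contradiction.
\end{proof}

\subsection{Proofs of Theorem A and Corollary B}\label{final}

\begin{proof}[Proof of Theorem A]
Using the duality $\D$ and Lemma \ref{num}, we may assume that $\kb$ is right
admissible. Suppose that $\nu$ vanishes on $\kb$, so that the results of this
chapter apply. Let $b\in\kb$. It is perfect, so $\chi(b,-)$ is a homomorphism
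$K_0(D^b(X))\to\Z$. This homomorphism vanishes on $\ka$, and also on $\kb$ by
Lemma \ref{num}. Hence
\begin{equation}\label{chizero}
\chi(b,E)=0\qquad\text{for all }b\in\kb,\ E\in D^b(X).
\end{equation}

We construct a reduced curve $Y$ as follows. At each point $p\in Z$ where $X$
has $m\geq3$ branches, separate the branches, which gives $m$ smooth points.
Then glue these points transversally to $m$ distinct points of a new projective
line $\ell_p$. Let $f:Y\to X$ be the morphism contracting the lines $\ell_p$. By
Proposition \ref{axes} the derived direct image of the ideal of $\ell_p$ is,
near $p$, the ideal of $p$. Since $Rf_*\ko_{\ell_p}=\ko_p$, we have
$Rf_*\ko_Y=\ko_X$.

So $Lf^*:\Perf(X)\to\Perf(Y)$ is fully faithful. Let $\kb'$ be the essential
image of $\kb$. It is right admissible in $\Perf(Y)$, the right adjoint of its
inclusion being $Lf^*\circ\beta\circ Rf_*$. Its objects are supported on
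$f^{-1}(Z)$, so it satisfies condition (a) of Theorem \ref{nodal}. It satisfies
(b) by (\ref{chizero}), because $\chi(Lf^*b,E)=\chi(b,Rf_*E)$. Hence $\kb'=0$,
and $\kb=0$.
\end{proof}

\begin{proof}[Proof of Corollary B]
Let $\kc_i=\ka_i\cap\ka_{i-1}^\perp$, so that
$\ka_i=\langle\kc_i,\ka_{i-1}\rangle$. The category $\kc_i$ is non zero. It is
left admissible in $\ka_i$, hence in $D^b(X)$. By Theorem A we have
$\Hom(K_0(\kc_i),\Z)\neq0$. On the other hand
$K_0(D^b(X))=\bigoplus_{i=1}^mK_0(\kc_i)$, and $\Hom(K_0(D^b(X)),\Z)$ is free of
rank $n+1$ by Lemma \ref{num}. So $m\leq n+1$.
\end{proof}

\section{Gorenstein curves}

In this chapter $X$ is a Gorenstein curve, not necessarily reduced, such that
$\omega_X$ has non negative degree on every component of $X_{red}$.

\subsection{Proof of Theorem C}\label{gor}

Every coherent sheaf $\kf$ on $X$ has a filtration by sheaves on the components
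of $X_{red}$. So the Riemann-Roch theorem gives
$\chi(\kf\ot\omega_X)\geq\chi(\kf)$.

Let $D^b(X)=\langle\ka,\kb\rangle$, and let $p$ be a closed point of $X$. Choose
a non zero effective Cartier divisor $D$ supported at $p$. Let
$F_1\to\ko_D\to F_2$ be the triangle of Lemma \ref{left}, and
$\theta:F_2[-1]\to F_1$ its connecting morphism. Put
\[\kf^i=\EExt^i(F_1,F_2[-1]),\qquad\kf'^{\,i}=\EExt^i(F_2[-1],F_1).\]
By Lemma \ref{acy} and Serre duality, $\kf^i$ and $\kf'^{\,i}\ot\omega_X$ are
acyclic. The morphism $\kf^i\to\kf'^{\,i}$, $\phi\mapsto\theta\phi\theta$, is an
isomorphism outside $p$. It is injective since $\kf^i$ is torsion free. Hence
\[0=\chi(\kf^i)\leq\chi(\kf'^{\,i})\leq\chi(\kf'^{\,i}\ot\omega_X)=0 ,\]
and it is an isomorphism. So all the $\kf'^{\,i}$ are acyclic, and $\theta=0$ by
Lemma \ref{acy}.

Thus $\ko_D\simeq F_1\oplus F_2$. As $\ko_D$ is indecomposable, it lies in
$\kb={}^\perp\ka$ or in ${}^\perp\kb$. In the first case $p$ is in the support
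of no object of $\ka$, and in the second it is in the support of no object of
$\kb$. So an object of $\ka$ and an object of $\kb$ always have disjoint
supports. The supports of $\alpha(\ko_X)$ and $\beta(\ko_X)$ are then disjoint
closed sets which cover $X$. Since $X$ is connected one of them is $X$, and
$\kb=0$ or $\ka=0$. \qed

\end{document}
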